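\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Perfect Isochronal Synchronization of Mutually Coupled Chaotic Semiconductor Lasers with Unequal Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two mutually coupled semiconductor lasers with mismatched feedback and frequency are analyzed in the nonlinear Lang-Kobayashi equations. Near threshold, the synchronization error of every long-time state is proved to obey an explicit bound, independent of delay and carrier lifetime. If the light returns as a train of echoes, with feedback in quadrature to the coupling, the error is exactly zero over a whole interval of feedback mismatch, at any delay. The synchronized attractor can contain chaos, and on an explicit subinterval all initial states synchronize. Unidirectional coupling allows identical synchronization for at most two values of the mismatch.
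\end{abstract}

\maketitle

Synchronized chaotic lasers have been used to send messages over commercial fiber \cite{Argyris}. A link that works in both directions calls for mutual coupling and for isochronal (zero lag) synchronization in spite of the travel time. This state appears when each laser also receives its own delayed light \cite{Klein}. No two feedback loops are equal, so its usefulness depends on how much mismatch it survives.

Gross \emph{et al.}\ \cite{Gross} compared the two coupling schemes experimentally. A unidirectional pair needed closely matched feedback and frequency. A mutual pair kept an intensity correlation $\rho\approx0.9$ when the feedback power of one laser was 0.7 to 1.5 times that of the other, and it tolerated a detuning of 2~GHz. Later studies of asymmetric strengths and delays \cite{Hicke}, and recent ones of slightly detuned chaotic arrays \cite{Liu}, rely on linear stability analysis or simulation.

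The closest theoretical work is that of Flunkert and Sch\"oll \cite{FS}. They showed that a constant phase between the fields can restore an invariant synchronization manifold. For reciprocal coupling this happens on a whole segment of feedback differences. If the strengths alone are to vary along this segment, the feedback must be in quadrature with the coupling. The two eigenvalues of the coupling matrix then have equal modulus, and their criterion \cite{FS,MSF} excludes stable chaos synchronization at long delay. Even on linearly stable manifolds they found competing attractors.

In this paper we first bound the error of all long-time states of a mismatched pair. We then make the whole segment stable by replacing the single delay with a train of echoes. Multiple delays are known to help symmetric pairs \cite{Zigzag,Englert}. Here they turn the approximate tolerance of ref.~\cite{Gross} into an exact one, with $\rho=1$. To our knowledge, neither the bound nor the stability result has been obtained before.

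The lasers $j=A,B$ obey the Lang-Kobayashi equations \cite{LK},
\begin{align}
\dot E_j&=(1+i\alpha)N_jE_j+i\Delta_jE_j+\sum_kC_{jk}\star E_k,\nonumber\\
T\dot N_j&=P-N_j-(1+2N_j)I_j,\label{LK}
\end{align}
with $I_j=|E_j|^2$, $\Delta_A=-\Delta_B=\Delta/2$, and $\alpha,T>0$. The pump $P>-1/2$ is measured from the solitary threshold. The star denotes convolution and a hat the Laplace transform. The kernels $C_{jk}$ are finite complex measures on $t\ge0$ with finite first moment. A path with delay $\tau$, amplitude rate $\kappa$ and phase $\phi$ contributes $\kappa e^{i\phi}\delta(t-\tau)$. The total strength is $K=\int\|C(t)\|dt$, with the operator norm, and we assume $K<1/2$. A bar denotes the mean over the two lasers. By a long-time state we mean a solution that is defined and bounded for all real $t$. Every solution with bounded history approaches the set of these states (see note \cite{BoundNote}).

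Feedback lowers the threshold by at most $K$, and the excess pump $\varepsilon=P+K$ limits the emitted power. Let $L$ be convolution with $e^{-t/T}/T$ on $t\ge0$, and put
\[
Y=L\bar I,\qquad b_0=1+2P,\qquad q=\frac{b_0}{1-2K}.
\]
We claim that every long-time state with nonzero field satisfies, at all times,
\begin{equation}
N_j\le P,\qquad Y\le\frac{2q\varepsilon}{1-2K}.\label{floor}
\end{equation}

To see this, set $b_j=1+2N_j$, $x_j=P-N_j$ and $J_j=b_jI_j$. The equation $T\dot b_j=b_0-(1+2I_j)b_j$ and boundedness in the past give $b_j>0$. Hence $x_j=LJ_j\ge0$ and $b_j=b_0-2x_j\le b_0$. Since
\[
b_0x_jI_j\ge x_jJ_j=(1+T\partial_t)\tfrac12x_j^2+\tfrac12x_j^2,
\]
we have $L(x_jI_j)\ge x_j^2/2b_0$. We insert this in $x_j=b_0LI_j-2L(x_jI_j)$ and average over $j$, using convexity:
\begin{equation}
\bar x+\bar x^2/b_0\le b_0Y.\label{deplete}
\end{equation}
The field equation and the Schwarz inequality give
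\begin{equation}
d\bar I/dt\le\bar J-\bar I+K(\bar I+\mu\star\bar I),\label{balance}
\end{equation}
where $\mu=\|C\|/K$ is a probability measure. Let $x_M$ and $Y_M$ be the suprema of $\bar x$ and $Y$. Applying $L$ to eq.~(\ref{balance}) yields $\dot Y\le x_M+KY_M-(1-K)Y$, so $(1-2K)Y_M\le x_M$. Eq.~(\ref{deplete}) now gives $1+x_M/b_0\le q$, that is, $x_M\le2q\varepsilon$. This proves eq.~(\ref{floor}).

To measure synchronization we allow a constant phase $\psi$, as in ref.~\cite{FS}. We replace $E_A,E_B$ by $e^{-i\psi/2}E_A$, $e^{i\psi/2}E_B$, and define $e=E_A-E_B$ and $n=N_A-N_B$. Without approximation,
\begin{align}
\dot e&=(1+i\alpha)(\bar Ne+n\bar E)+g\star e+r\star\bar E,\nonumber\\
T\dot n&=-(1+2\bar I)n-2\bar b\,{\rm Re}(\bar E^*e),\label{diff}
\end{align}
where
\begin{align*}
r&=i\Delta\delta(t)+C_{AA}-C_{BB}+e^{-i\psi}C_{AB}-e^{i\psi}C_{BA},\\
2g&=C_{AA}+C_{BB}-e^{-i\psi}C_{AB}-e^{i\psi}C_{BA}.
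\end{align*}
The kernel $r$ is the residual mismatch. The manifold $e=n=0$ is invariant exactly when $r=0$. Put
\[
R=\sup_\omega|\hat r(i\omega)|,\qquad\Gamma=\sup_\omega{\rm Re}\,\hat g(i\omega).
\]
Let $\zeta_\alpha<\pi$ be the first positive zero of
\[
f(\zeta)=2\sin^2\zeta+\alpha\sin2\zeta-\alpha\zeta.
\]
One has $\zeta_\alpha>0.94$ for all $\alpha$, and $\zeta_3>1.2$ (see note \cite{ZetaNote}). We write $\langle\cdot\rangle$ for the upper limit of the mean over $[0,t]$.

\medskip
(I) \emph{Suppose that a long-time state has $Y\le Y_0$, and that $m=-P-\Gamma-\alpha b_0Y_0/\zeta_\alpha$ is positive. Then}
\begin{equation}
\langle|e|^2\rangle^{1/2}\le\frac Rm\langle|\bar E|^2\rangle^{1/2},\quad
\langle|I_A-I_B|\rangle\le\frac{2R}m\langle\bar I\rangle.\label{main}
\end{equation}
\emph{If $r=0$, then $e\equiv n\equiv0$, and for this it suffices that $Y\le Y_0$ for $t\le0$. By eq.~(\ref{floor}), all long-time states are covered with}
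\begin{equation}
m=-P-\Gamma-\gamma\varepsilon,\qquad\gamma=2\alpha q^2/\zeta_\alpha.\label{margin}
\end{equation}

The proof is an energy estimate. Its difficulty is that the instantaneous intensity may greatly exceed $Y$, and we overcome this with a weight that depends on $Y$. Let $Q=Tn^2/2\bar b$. We have $T\,d\bar b/dt=2(\bar x-\bar J)$, with $\bar x\ge0$ and $\bar J\le2\bar b\bar I$. Eq.~(\ref{diff}) therefore gives
\[
\dot Q\le-n^2/\bar b-2n\,{\rm Re}(\bar E^*e).
\]
Choose $\beta>\alpha b_0Y_0/\zeta_\alpha$ with $m'=-P-\Gamma-\beta>0$. Choose $\zeta_0>0$ so small that $\zeta=\zeta_0+\alpha b_0Y/\beta$ is below $\zeta_\alpha$ for $Y\le Y_0$. The weight $w(Y)=(1+\alpha\cot\zeta)/2$ satisfies
\begin{align}
-w'&=b_0[(1-2w)^2+\alpha^2]/2\beta,\nonumber\\
w+\frac{Yw'}2&=\frac{f(\zeta)+\alpha\zeta_0}{4\sin^2\zeta}\ge\frac{\alpha\zeta_0}4.\label{weight}
\end{align}
In particular $w>0$. For $V=|e|^2/2+wQ$, using $T\dot Y=\bar I-Y$, we find
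\begin{align*}
\dot V\le{}&P|e|^2+{\rm Re}[e^*(g\star e+r\star\bar E)]\\
&+n\,{\rm Re}[(1+i\alpha-2w)e^*\bar E]\\
&-(n^2/\bar b)\,[w+w'(Y-\bar I)/2].
\end{align*}
By eq.~(\ref{weight}), the second line is at most $\beta|e|^2-w'n^2|\bar E|^2/2b_0$. The term containing $\bar I$ in the third line absorbs the last part, because $\bar I\ge|\bar E|^2$ and $\bar b\le b_0$.

We integrate over $[t_0,t_1]$ and apply Parseval's identity to the restriction of $e$ to this interval:
\begin{multline}
V(t_1)+m'\!\int|e|^2+\frac{\alpha\zeta_0}{4b_0}\int n^2\\
\le V(t_0)+H+\int|e|\,|r\star\bar E|.\label{int}
\end{multline}
The history term obeys $H\le\sup|e|\,\sup_{t\le t_0}|e|\int t|g(t)|dt$. Also, $V$ is bounded, since $Q\le T|n|/2$. In the same way, the $L^2$ norm of $r\star\bar E$ on the interval exceeds $R$ times that of $\bar E$ by at most a constant. Letting $t_1\to\infty$ and then $m'\to m$ gives the first bound in eq.~(\ref{main}). The second follows from $I_A-I_B=2{\rm Re}(\bar E^*e)$.

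If $r=0$, fix $t_1\le0$. Eq.~(\ref{int}) shows that $e$ and $n$ are square integrable on $(-\infty,t_1]$. Their derivatives are bounded, so both vanish as $t\to-\infty$. Then $V(t_0)+H\to0$, and eq.~(\ref{int}) forces $e=n=0$ for $t\le t_1$. Invariance extends this to all $t$, which completes the proof.

Consider first the phase space of the configuration in ref.~\cite{Gross}. It has feedback rates $\kappa_A,\kappa_B$ and coupling $\sigma$, all with the same delay, and we give them a common phase. Let $d=(\kappa_A-\kappa_B)/2$ and $\psi=0$. Then $K=\bar\kappa+\sqrt{\sigma^2+d^2}$, $\Gamma=|\bar\kappa-\sigma|$ and $R=|\Delta|+2|d|$. The relative error of every long-time state is thus at most
\begin{equation}
\frac{|\Delta|+|\kappa_A-\kappa_B|}{2\min(\bar\kappa,\sigma)-(1+\gamma)\varepsilon},\label{single}
\end{equation}
whenever the denominator is positive. This holds for every $\tau$ and $T$, and the mismatch need not be infinitesimal. For $\alpha=3$ and weak feedback with $\bar\kappa=\sigma$, it covers about the lowest sixth of the pump range between the reduced and solitary thresholds. Some limit on the pump is to be expected, since transversely unstable modes cause bubbling at higher pump \cite{Bubbling}.

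The ratio $R/m$ is sharp at threshold for $\bar\kappa\ge\sigma$. Take $\Delta=0$ and the common phase $-\alpha K\tau$. At $P=-K$ a simple root crosses the imaginary axis, and continuous waves bifurcate along the leading eigenvector of the coupling matrix. For them $e/\bar E\to2d/(K-\bar\kappa+\sigma)$, whose modulus is the limit of $R/m$.

The unidirectional pair behaves differently. With $C_{AB}=0$, identical synchronization with any phase and any lag requires
\begin{equation}
|i\Delta+\hat C_{AA}(i\omega)-\hat C_{BB}(i\omega)|=|\hat C_{BA}(i\omega)|\label{uni}
\end{equation}
for all $\omega$. Let $C_{AA}$ be $\kappa_A$ times a fixed nonzero kernel. At a frequency where its transform is nonzero, the square of eq.~(\ref{uni}) is a quadratic equation for $\kappa_A$. Hence at most two values of $\kappa_A$ are possible, whatever the delays and filters. The same is true of $\Delta$. For an open loop receiver at the transmitter's threshold, $E_A/E_B=(\kappa_A+i\Delta)/\sigma$. To first order in either mismatch, its error is twice the bound (\ref{single}) for a mutual pair with the same link strengths.

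We now remove the error due to unequal self feedback altogether. Let $\Delta=0$, and let the four paths carry a common train of echoes, with the feedback in quadrature:
\begin{align}
C&=\begin{pmatrix}i\kappa_A&\sigma\\ \sigma&i\kappa_B\end{pmatrix}h,\nonumber\\
h&=e^{-i\vartheta}\sum_{k\ge1}p_ke^{ik\phi}\delta(t-k\tau).\label{echo}
\end{align}
Here $\kappa_j,p_k\ge0$, $p_1,p_2>0$ and $\sum p_k=1$. The singular values of the matrix give $K=\sqrt{\sigma^2+\bar\kappa^2}+|d|$. The mismatch kernel is $r=2i(d-\sigma\sin\psi)h$. For
\begin{equation}
|\kappa_A-\kappa_B|<2\sigma\label{plateau}
\end{equation}
it vanishes at $\sin\psi=d/\sigma$, where we take $\cos\psi>0$. This is the segment of ref.~\cite{FS}. The synchronized lasers feel the feedback $\Lambda h$, with $\Lambda=\sigma\cos\psi+i\bar\kappa$, while their difference feels $g=-\Lambda^*h$.

The two have equal modulus at every frequency, but only the real part of $\hat g$ enters (I). Take $\vartheta=\arg\Lambda$, so that $|\vartheta|<\pi/2$, and write $G=|\Lambda|$ and $z=e^{i(\phi-\omega\tau)}$. Then
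\[
\Lambda\hat h=G\sum p_kz^k,\qquad\hat g=-Ge^{-2i\vartheta}\sum p_kz^k.
\]
With two or more echoes the sum has modulus one only at $z=1$, and there ${\rm Re}\,\hat g=-G\cos2\vartheta<G$. Hence $\Gamma<G$, whereas a single echo gives $\Gamma=G$. The synchronized mode with $z=1$ lases for $P>-G$, so there is a range of pumps at which it lases and $-P-\Gamma>0$.

\medskip
(II) \emph{Assume eqs.~(\ref{echo}) and (\ref{plateau}). If the margin (\ref{margin}) is positive, then $e\to0$ and $n\to0$ for every initial state, every $\tau$ and every $T$. For each $\alpha$, $\sigma$, $\bar\kappa$ and $\{p_k\}$, this holds on an interval of $d$ around zero, with $P$ slightly above $-G$.}
\medskip

The first statement follows from (I), because every limit of time translates of a solution is a long-time state. For the second, at $d=0$ and $P=-G$ we have $\varepsilon=0$ and $m=G-\Gamma>0$, and $m$ is continuous in the parameters. A residual detuning or phase error enters only through $r$ and small changes of $K$ and $\Gamma$, and is controlled by eq.~(\ref{main}).

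The interval is not small. An etalon gives $p_k=(1-c)c^{k-1}$. The values of $\sum p_kz^k$ then form a circle of center $c/(1+c)$ and radius $1/(1+c)$, so that
\[
\Gamma=\frac{G-c\,{\rm Re}(e^{-i\vartheta}\Lambda^*)}{1+c}
\]
for any $\vartheta$. Fix $\alpha=3$, $c=0.9$, $\vartheta=\pi/4$, $\bar\kappa=\sigma=0.02$ and $P=-1.4\sigma$. For all $|d|\le0.11\sigma$, the pump is above the threshold $-\sigma(1+\cos\psi)/\sqrt2$ of the mode $z=1$. Moreover $\varepsilon<0.1243\sigma$, $\gamma\varepsilon<0.63\sigma$ and $\Gamma<0.75\sigma$, so $m>0$. With all other settings fixed, the lasers therefore synchronize perfectly from any initial state for feedback power ratios $\kappa_A^2/\kappa_B^2$ from 0.65 to 1.55. This contains the range over which ref.~\cite{Gross} measured $\rho\approx0.9$.

It remains to show that the synchronized motion can be chaotic. We do so on the whole interval (\ref{plateau}), which for $\kappa_B=\sigma$ extends from a power ratio of 0 up to 9.

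\medskip
(III) \emph{Take any $\alpha,\tau>0$, any strengths satisfying eq.~(\ref{plateau}) and $K<1/2$, and a finite train (\ref{echo}) with $\vartheta=\arg\Lambda$. One can add an arbitrarily weak resonance to $h$, and choose $\phi$, $T$ and $P$, so that the pair has an asymptotically stable compact invariant set with $e=n=0$ and positive topological entropy. If the margin (\ref{margin}) of the original train is positive at $P=-G$, every initial state synchronizes as well.}
\medskip

We reduce the synchronized laser to the Shimizu-Morioka system, as has been done for lasers with a saturable absorber \cite{VV}. Put $\phi=-\alpha G\tau$, $E=ue^{-i\alpha Gt}$ and $N=-G+v$. With the resonance included, the field equation is
\begin{align*}
\dot u&=[(1+i\alpha)v-G]u+G\sum p_ku(t-k\tau)+(D-\xi)\dot y,\\
\dot y&=\nu\,[u(t-\tau)-y].
\end{align*}
For frozen $v$ its exponents solve $\chi(s)=(1+i\alpha)v$, where
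\begin{align*}
\chi(s)&=\chi_0(s)-(D-\xi)\,\nu se^{-s\tau}/(s+\nu),\\
\chi_0(s)&=s+G-G\sum p_ke^{-ks\tau}=Ds+D_2s^2+\dots
\end{align*}
The last line defines $D>0$ and $D_2$. For a small $\varrho>0$ we choose $\nu$ by
\[
D/\nu=(1+i\alpha)/\varrho-D_2-D\tau.
\]
Then ${\rm Re}\,\nu>0$, and both $\nu$ and the total mass of the added kernel are $O(\varrho)$. Thus $K$ and $\Gamma$ change by $O(\varrho)$, and
\[
\chi(s)=\xi s+[(1+i\alpha)/\varrho+O(\xi)]s^2+O(s^3).
\]

A zero of $\chi_0$ with ${\rm Re}\,s\ge0$ must satisfy $|s+G|\le G$. So $s=0$ is its only zero in some half plane ${\rm Re}\,s\ge-\eta$, with $\eta>0$. At $\xi=0$,
\[
(s+\nu)\chi(s)/s=\chi_0(s)+\nu\,[\chi_0(s)/s-De^{-s\tau}],
\]
and the bracket is bounded in that half plane. By Rouch\'e's theorem, for small $\varrho$ the characteristic function $(s+\nu)\chi$ has no zero there except the double zero at the origin. We fix such a $\varrho$, small enough to keep $\Gamma<G$.

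We apply the center manifold theorem \cite{Diekmann}, with small parameters $\xi$, $1/T$ and $P+G$ and a cutoff that respects the phase symmetry. It gives a locally attracting manifold with coordinates $(u,\dot u,v)$. On it the carrier equation is unchanged, and $\ddot u=a_0u+a_1\dot u+\dots$ For $1/T=0$ the field equation is linear, and $s^2-a_1s-a_0$ has the two small exponents as its roots. Hence
\begin{align*}
a_0&=\varrho v\,[1+O(|v|+|\xi|)],\\
a_1&=-\varrho\xi/(1+i\alpha)+O(|v|+|\xi|^2).
\end{align*}
The omitted Taylor terms are odd in $(u,\dot u)$ and carry a factor $1/T$. Each also contains $v$ or $P+G$, or is at least cubic in $(u,\dot u)$, since the linearized field equation at $v=P+G=0$ does not involve $T$.

For constants $a,\lambda>0$ and a small $\ell>0$, set
\begin{gather*}
1/T=a\ell,\quad P+G=\ell^2/\varrho,\quad\xi=(1+i\alpha)\lambda\ell/\varrho,\\
v=\ell^2(1-Z)/\varrho,\quad u=\ell X/\sqrt{a\varrho(1-2G)}.
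\end{gather*}
The omitted terms in $\ddot u$ are $O(\ell^4)$, against $O(\ell^3)$ for the leading ones. In the time $\ell t$ we obtain
\begin{equation}
X''+\lambda X'=(1-Z)X,\qquad Z'=-aZ+|X|^2,\label{SM}
\end{equation}
up to terms that are $O(\ell)$ in $C^1$ on bounded sets.

For real $X$ this is the Shimizu-Morioka system. It has a Lorenz attractor for an open set of $(a,\lambda)$ \cite{CTZ}, from which we take our values. There is then a trapping region whose maximal invariant set $\mathcal A_0$ contains a hyperbolic horseshoe. The horseshoe avoids the axis $X=X'=0$, whose orbits tend to the origin.

For complex $X$, the quantity $W={\rm Im}(X^*X')$ obeys $W'=-\lambda W$, as in the complex Lorenz equations \cite{Fowler}. Off the axis we divide out the phase. The real states, identified up to sign, then form the hypersurface $W=0$, whose normal direction contracts uniformly. The horseshoe is thus hyperbolic in the quotient. It persists for small $\ell$ and gives positive entropy.

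For stability we use the following criterion \cite{Rybakowski}: a compact invariant set is asymptotically stable if it contains every backward orbit that stays in a fixed neighborhood of it. A bounded backward orbit of eq.~(\ref{SM}) has $W=0$, so it is a rotated real orbit. The union of all phase rotations of $\mathcal A_0$ is therefore asymptotically stable. A trapping region around it persists for small $\ell$, and its maximal invariant set $\mathcal A$ contains the continued horseshoe.

Now let a backward orbit of the two lasers stay close to $\mathcal A$. It has $Y=O(\ell^2)$, so (I) shows that it is synchronized. Being small, it lies on the center manifold, and hence in $\mathcal A$. Thus $\mathcal A$ is asymptotically stable for the pair. Finally, a positive margin (\ref{margin}) survives for small $\varrho$ and $\ell$, and this gives the last assertion of (III).

We turn to detuning. In the single delay configuration with $\kappa_A=\kappa_B$ and $-P>\Gamma$, the error stays bounded however large $\Delta$ is. Averaging the intensity balance in the sum and difference fields, with $N_j\le P$, gives
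\[
-P\big(2|\bar E|^2+\tfrac12|e|^2\big)\le2K|\bar E|^2+\tfrac12\Gamma|e|^2
\]
for means over long intervals, up to vanishing boundary terms. Hence $\langle|e|^2\rangle\le4\varepsilon\langle|\bar E|^2\rangle/(-P-\Gamma)$. A large detuning may extinguish the pair, but near threshold it cannot leave it emitting out of synchrony.

If the coupling delay is negligible, detuning too is absorbed exactly. Related effects are known for equal amplitude steady states \cite{Pando} and for chaotic solid state lasers \cite{Ashwin}. Take $C_{AB}=C_{BA}=\sigma\delta(t)$ and $C_{jj}=\kappa e^{i\phi}\delta(t-\tau)$. Then $r=0$ at $\sin\psi=\Delta/2\sigma$, while $K=\sigma+\kappa$ and $\Gamma=\kappa-\sigma\cos\psi$. By (I), all initial states synchronize perfectly if
\[
(1+\gamma)\varepsilon<\sigma(1+\cos\psi).
\]
The synchronized field is that of an ordinary Lang-Kobayashi laser with feedback $\kappa$ and solitary threshold $P=-\sigma\cos\psi$. For $\alpha=3$, $\sigma=0.1$ and $\kappa=0.01$, the condition holds at this threshold for all $|\Delta|\le\sigma$. This is the pump region in which low frequency fluctuations are observed \cite{Heil}.

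To conclude, mutual coupling obeys an explicit mismatch bound for all long-time states near threshold. With echoes in quadrature it supports perfect, stable synchronization of chaos over an interval of feedback mismatch at any delay, which no unidirectional linear link can do. The results concern the noiseless model with equal $\alpha$, $T$ and $P$, and we do not claim that the operating point of ref.~\cite{Gross} satisfies the pump condition. The echo scheme requires phase control and a common echo shape. The chaos constructed in (III) is slow and occupies a narrow parameter window, and we have not shown that typical orbits in $\mathcal A$ are chaotic. Whether the exact tolerance extends to broadband chaos at long coupling delay remains to be tested.

\begin{thebibliography}{99}
\bibitem{BoundNote}The equation $T\dot b_j=b_0-(1+2I_j)b_j$ keeps $N_j$ bounded. By eq.~(\ref{balance}), $U=\bar I+T\bar N$ obeys $\dot U\le{\rm const}-(1-K)U+K\mu\star U$. It is therefore bounded when $K<1/2$. The derivatives are then bounded too. By the Arzel\`a-Ascoli theorem and dominated convergence, every sequence of late time translates has a subsequence converging locally uniformly to a long-time state.
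\bibitem{ZetaNote}On $(0,0.94]$ one has $\sin2\zeta>\zeta$, so $f>0$. For $\alpha=3$, $f$ decreases on $[0.94,1.2]$ and $f(1.2)>0.16$. Also $f(\pi)<0$.
\end{thebibliography}

\end{document}
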